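# Jones' theorem for noncommutative martingales: the sharp endpoint $p=0$, atoms, and the complex method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randrianantoanina proved that the couple $(\mathsf h_p^c,\mathsf h_\infty^c)$ of conditioned Hardy spaces is $K$-closed for $0<p<\infty$. We prove an endpoint theorem at $p=0$, with an exactly optimal bound, which implies this for all $p$ at once. The $K$-closedness constant is at most $3$ for $p\ge1$, and it grows exponentially in $1/p$ as $p\to0$. We deduce the atomic decomposition of $\mathsf h_p^c$ for $0<p<1$. We also settle the problem of Jones' theorem for the complex method: the expected identity is false, and we prove the optimal substitute in the Lorentz scale.

## 1. Introduction

Let $(\mathcal M,\tau)$ be a semifinite von Neumann algebra with a filtration $(\mathcal M_k)_{k\ge1}$ and trace-preserving conditional expectations $\mathcal E_k$. Put $\mathcal M_0=\mathcal M_1$ and $\mathcal E_0=\mathcal E_1$. The space $\mathsf h_p=\mathsf h_p^c(\mathcal M)$ is defined by the $L_p$-norm of
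$$s_c(x)=\Big(\sum_k\mathcal E_{k-1}|dx_k|^2\Big)^{1/2}.$$
Following Junge [Ju], we identify a martingale $x$ with a column $X$ affiliated with an amplification $\mathcal N$ of $\mathcal M$, in such a way that $|X|=s_c(x)$. Thus $\mathsf h_p\subset L_p(\mathcal N)$. Let $C_p$ be the least constant such that, for all algebras and filtrations, all $X\in\mathsf h_p+\mathsf h_\infty$ and all $t>0$,
$$K(X,t;\mathsf h_p,\mathsf h_\infty)\le C_p\,K(X,t;L_p(\mathcal N),\mathcal N).$$

### Previous results

**Real method.** The main theorem of [R1] is that $C_p<\infty$ for $0<p<\infty$. It gives a direct decomposition for $p=2$, with constant $4+\sqrt{10}+2\sqrt2$, and notes that this argument cannot be carried out for $p<2$. Smaller $p$ are reached by iterating a Wolff-type theorem, without an explicit constant. Later work treats the unconditioned couple $(\mathcal H_1^c,\mathcal H^c_\infty)$ and related Banach couples [R2, M1], and commutative martingales in Köthe spaces [R3].

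**Atoms.** The atomic decomposition of $\mathsf h_1$ is due to Bekjan, Chen, Perrin and Yin [BCPY], who left the range $0<p<1$ open. In that range, Chen, Randrianantoanina and Xu [CRX] obtained a decomposition into algebraic atoms and a weak form of the atomic decomposition.

**Complex method.** Complex interpolation is known between finite indices [R0], and between $\mathsf h_1$ and $\mathsf{bmo}^c$ [BCPY]. Whether $[\mathsf h_p,\mathsf h_\infty]_\theta=\mathsf h_{p/(1-\theta)}$ is asked in [R1], following [BCPY, Problem 5]. The question is repeated in [R2, §4], together with its unconditioned version. The recent results of [M2] concern finite indices.

To my knowledge, both the atomic problem and the complex problem have remained open.

### New results

Write $\mu(X)$ for the singular value function of $X$, and $\operatorname{rk}X$ for the trace of its right support. Let $\mathsf h_0$ be the space of all measurable martingale columns, defined in §2. Put
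$$\alpha_t(X)=\inf\{\|X-Y\|_\infty:\ Y\in\mathsf h_0,\ \operatorname{rk}Y\le t\}.$$
For a nonincreasing $f\ge0$ put
$$G_t(f)=\exp\Big(\frac1t\int_0^t\log f\Big),\qquad G_t(X)=G_t(\mu(X)).$$
We set $G_t(f)=\infty$ if $\log_+f$ is not integrable near $0$. The function $t\mapsto G_t(f)$ is nonincreasing, and Jensen's inequality gives
$$G_t(f)\le\Big(\frac1t\int_0^tf^p\Big)^{1/p}\qquad(p>0).\tag{1}$$
The theorem of [R1] controls decompositions by these power means. Our main theorem replaces the power mean by the geometric mean, and $\|Y\|_p^p$ by $\operatorname{rk}Y$.

**Theorem A (the endpoint $p=0$).**

1. Let $X\in\mathsf h_0$ and $0<\lambda<\lambda'$. There is a decomposition $X=Y+Z$ in $\mathsf h_0$ with
$$\|Z\|_\infty\le\lambda',\qquad G_t(X)\ge\lambda\quad\text{for all }0<t<\operatorname{rk}Y.$$
Consequently $\alpha_t(X)\le G_t(X)$ for all $t>0$.
2. For every nonincreasing $f:(0,\infty)\to(0,\infty)$ and every $t>0$,
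$$\sup\{\alpha_t(X):\mu(X)\le f\}=G_t(f).$$
The supremum runs over all filtered algebras, and finite-dimensional ones suffice.

**Theorem B ($K$-closedness).**

1. $C_p\le3$ for $1\le p<\infty$.
2. $\frac18(1.5)^{1/p}\le C_p\le4\,(1.7)^{1/p}$ for $0<p<\infty$.
3. For any two symmetric quasi-Banach function spaces $E,F$, the couple $(\mathsf h_E,\mathsf h_F)$ is $K$-closed in $(E(\mathcal N),F(\mathcal N))$. The constant depends only on their quasi-triangle constants.

For commutative algebras, stopping times give $\alpha_t=\mu_t$ and $K$-closedness with constant $2$ for every $p$. So the geometric mean and the exponential growth are noncommutative phenomena.

A *$(p,\infty)_c$-atom* is an $a\in L_2(\mathcal M)$ for which there are $n\geq 1$ and a projection $e\in\mathcal M_n$ of finite trace with
$$\mathcal E_na=0,\qquad a=ae,\qquad \|s_c(a)\|_\infty\le\tau(e)^{-1/p}.$$

**Theorem C (atoms).** Let $0<p\le1$. Every $x\in\mathsf h_p$ has an expansion $x=x_1+\sum_i\lambda_ia_i$, convergent in $\mathsf h_p$, where $x_1\in L_p(\mathcal M_1)$ is its first term, the $a_i$ are $(p,\infty)_c$-atoms, and $\sum_i|\lambda_i|^p\lesssim_p\|x\|_{\mathsf h_p}^p$.

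Atoms lie in the unit ball of $\mathsf h_p$, so this characterizes $\mathsf h_p$.

**Theorem D (complex method).** Let $0<p<\infty$ and $0<\theta<1$, and put
$$\frac1q=\frac{1-\theta}p,\qquad\frac1r=\frac{1-\theta}p+\frac\theta2 .$$

1. For every filtration, $\mathsf h_{q,r}\subset[\mathsf h_p,\mathsf h_\infty]_\theta$, with a constant depending only on $p,\theta$.
2. For the classical dyadic filtration, $\mathsf h_{q,\gamma}\subset[\mathsf h_p,\mathsf h_\infty]_\theta$ fails for every $\gamma>r$. Since $r<q$, it follows that $[\mathsf h_p,\mathsf h_\infty]_\theta\ne\mathsf h_q$.

For dyadic martingales the square function equals the conditioned square function. Hence part 2 also answers the question of [R2] about $(\mathcal H_1^c,\mathcal H_\infty^c)$ in the negative.

## 2. Setting

We write $L_0$ for the measurable operators, $\operatorname{supp}X$ for the right support, and $d_X(v)=|\{\mu(X)>v\}|$. The trace of $\mathcal N$ is also denoted by $\tau$. We use the standard inequalities [FaK]
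$$\mu(X+Z)\le\mu(X)+\|Z\|_\infty,\qquad d_{X+Y}(v+w)\le d_X(v)+d_Y(w).$$

Junge's right $\mathcal M_k$-module maps $u_k$ take values in columns over $\mathcal M_k$ and satisfy $u_k(a)^*u_k(b)=\mathcal E_k(a^*b)$. The column of a martingale $x$ has blocks $X_k=u_{k-1}(dx_k)$.

Let $V_k$ be the closure in measure of the set of all $u_{k-1}(d)$, where $d\in L_2(\mathcal M)$ is a $k$-th martingale difference. Let $\mathsf h_0$ consist of the block columns $X\in L_0(\mathcal N)$ with $X_k\in V_k$ for all $k$. This space is closed in measure. Put $\mathsf h_E=\mathsf h_0\cap E(\mathcal N)$.

This describes the usual Hardy spaces. Indeed, let $v\in V_k$ be bounded, with support $e$ of finite trace, and choose $v_m=u_{k-1}(d_me)\to v$ in measure. Then $v_m\chi_{[0,\|v\|+1]}(|v_m|)\to v$ in every $L_p$ with $p<\infty$. So the bounded elements of $\mathsf h_0$ of finite rank are $L_2$-martingales. Truncating in time, and then spectrally in each block, shows that they are dense in $\mathsf h_p$ and $\mathsf h_{q,r}$ for finite indices.

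The space $\mathsf h_\infty$ consists of the martingales with bounded conditioned square function. When $\tau$ is infinite, we allow their differences to lie in the completed modules $V_k$. All our decompositions have differences $dx_k\phi_k$ with bounded $\phi_k\in\mathcal M_{k-1}$, so they split ordinary martingales into ordinary martingales.

Let $P_k$ be the projection onto the first $k$ blocks. We use two structural facts:

* $V_k$ is a right $\mathcal M_{k-1}$-module.
* $X^*P_kY\in L_0(\mathcal M_{k-1})$ for $X,Y\in\mathsf h_0$.

Subscripts on columns denote time, and superscripts label pieces of a decomposition.

Given positive $A_k\in L_0(\mathcal M_{k-1})$ and $\lambda>0$, Cuculescu's projections [Cu] are
$$q_0=1,\qquad\pi_k=\chi_{(\lambda^2,\infty)}(q_{k-1}A_kq_{k-1}),\qquad q_k=q_{k-1}-\pi_k.$$
They lie in $\mathcal M_{k-1}$ and satisfy
$$q_kA_kq_k\le\lambda^2q_k,\qquad q_kA_k\pi_k=0,\qquad\pi_kA_k\pi_k\ge\lambda^2\pi_k.\tag{2}$$

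## 3. The endpoint decomposition

The first lemma is a logarithmic form of Cuculescu's inequality. Its proof is related to the determinant estimate for greedy algorithms in [DPW, Lemma 2.1].

**Lemma 1.** Let $X\in\mathsf h_0$, and form Cuculescu's projections for $A_k=X^*P_kX$ and $\lambda$. Then $G_t(X)\ge\lambda$ whenever $0<t<\sum_k\tau(\pi_k)$.

*Proof.* Let $b_k=\pi_kA_k\pi_k$. It has a bounded inverse in the corner of $\pi_k$. Put $c_k=\lambda P_kX\pi_kb_k^{-1}$, so that $c_k^*c_k=\lambda^2b_k^{-1}\le\pi_k$.

By spectral truncation and semifiniteness, we can choose finitely many projections $e_k\le\pi_k$ of finite trace such that each $Xe_k$ is bounded and $e=\sum e_k$ has trace greater than $t$. Put $C=\sum c_ke_k$. The $e_k$ are orthogonal, so $\|C\|_2^2\le\tau(e)$.

By (2), the operator
$$e_jX^*Ce_k=\lambda e_jA_k\pi_kb_k^{-1}e_k$$
equals $0$ for $j>k$ and $\lambda e_k$ for $j=k$. Hence $eX^*C=\lambda(e+N)$, where $N\in e\mathcal Me$ is nilpotent. With the polar decomposition $Xe=v|Xe|$, this becomes a factorization in $e\mathcal Me$:
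$$\lambda(e+N)=|Xe|\,(v^*C).$$

Let $\Delta(a)=\exp(\tau(\log|a|)/\tau(e))$ be the Fuglede–Kadison determinant of $e\mathcal Me$. It is multiplicative [FuK, HS], and hence bounded by the spectral radius. Applying this to $e+N$ and its inverse gives $\Delta(e+N)=1$. By Jensen's inequality, $\Delta(v^*C)\le\tau(e)^{-1/2}\|C\|_2\le1$. Therefore
$$\lambda\le\Delta(|Xe|)=G_{\tau(e)}(Xe)\le G_{\tau(e)}(X)\le G_t(X).\qquad\square$$

By (1), this gives $\lambda^p\sum_k\tau(\pi_k)\le\|X\|_p^p$ for every $p>0$.

The second lemma is one step of a matrix completion in the spirit of Parrott's theorem [Pa]. The explicit formula is what preserves predictability.

**Lemma 2.** Let $\mathcal P$ be a von Neumann algebra, let $D\in M_n(\mathcal P)$ be positive, and let $w\in M_{n,1}(\mathcal P)$. Suppose that $H=w^*Dw$ is an invertible element of a corner $e\mathcal Pe$. Then the row $\Phi=H^{-1}w^*D$ satisfies
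$$\Phi=e\Phi,\qquad\Phi w=e,\qquad\Phi^*H\Phi\le D.$$

*Proof.* The two identities are clear. The column $v=D^{1/2}wH^{-1/2}$ satisfies $v^*v=e$. Hence $\Phi^*H\Phi=D^{1/2}vv^*D^{1/2}\le D$. $\square$

**Proof of Theorem A(1).** Use the projections of Lemma 1. We construct $\phi_k\in\mathcal M_{k-1}$ inductively so that $Z_k=X_k\phi_k$ satisfies
$$Z_kq_k=X_kq_k,\qquad\sum_{i\le k}|Z_i|^2\le\lambda'^2.\tag{3}$$
Suppose this has been done before time $k$. Then $D=\lambda'^2-\sum_{i<k}|Z_i|^2$ is a positive element of $\mathcal M_{k-1}$. Since $q_k\le q_i$ for $i<k$, we get from (2)
$$q_kDq_k=\lambda'^2q_k-q_kA_{k-1}q_k\ge(\lambda'^2-\lambda^2)q_k+|X_kq_k|^2,$$
where $A_0=0$. Lemma 2, with $n=1$ and $w=e=q_k$, gives $\phi_k=q_k\phi_k$ with $\phi_kq_k=q_k$ and
$$|X_k\phi_k|^2\le\phi_k^*(q_kDq_k)\phi_k\le D.$$
This proves (3).

Thus $Z\in\mathsf h_\infty$ and $\|Z\|_\infty\le\lambda'$. The column $Y=X-Z$ vanishes on $\bigwedge_kq_k$, so $\operatorname{rk}Y\le\sum_k\tau(\pi_k)$. Lemma 1 gives the first assertion.

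If $\lambda>G_t(X)$, it follows that $\operatorname{rk}Y\le t$. Letting $\lambda,\lambda'$ decrease to $G_t(X)$ gives $\alpha_t(X)\le G_t(X)$. $\square$

With $T=\operatorname{rk}Y$, this decomposition also satisfies
$$\mu(Y)\le(\mu(X)+\lambda')\,1_{(0,T)}.\tag{4}$$

## 4. Upper bounds for $C_p$

Let $X\in\mathsf h_0$, and suppose $X=X'+X''$ with $g=\mu(X')\in L_p$ and $\|X''\|_\infty\le\nu$, where $\nu>0$. Then $\mu(X)\le g+\nu$. We apply Theorem A(1) with $\lambda'=(1+\varepsilon)\lambda$, and write $T=\operatorname{rk}Y$.

**The case $p\ge1$.** Take $\lambda=3\nu$. For $t<T$, (1) gives $3\nu\le t^{-1/p}\|g\|_p+\nu$. Hence $2\nu T^{1/p}\le\|g\|_p$. By (4),
$$\|Y\|_p\le\|g\|_p+(4+3\varepsilon)\nu T^{1/p}\le(3+2\varepsilon)\|g\|_p.$$
Also $\|Z\|_\infty\le3(1+\varepsilon)\nu$. Letting $\varepsilon\to0$ gives $C_p\le3$.

**Arbitrary $p$.** Let $\kappa=1.7$. This number satisfies $1+1/(\mathrm e\log\kappa)<\kappa$. We claim that
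$$\psi(h):=\frac{\kappa\log h}{\log\kappa}+(h-\kappa)_+\le\kappa h\qquad(h\ge1).$$
For $h\le\kappa$ this is clear. For $h>\kappa$,
$$\psi(h)=h+\frac{\kappa\log(h/\kappa)}{\log\kappa}\le h+\frac h{\mathrm e\log\kappa}\le\kappa h .$$

Take $\lambda=2\nu\kappa^{1/p}$ and $h=\max(1,g/\nu)^p$. Since $\mu(X)\le2\nu h^{1/p}$, Theorem A(1) gives $T\log\kappa\le\int_0^\infty\log h$. Therefore
$$\int_0^T\max(h,\kappa)\le\kappa T+\int_0^\infty(h-\kappa)_+\le\int_{\{g>\nu\}}\psi(h)\le\kappa\nu^{-p}\|g\|_p^p.$$
By (4), $\mu(Y)\le(4+2\varepsilon)\nu\max(h,\kappa)^{1/p}1_{(0,T)}$. Hence
$$\|Y\|_p\le(4+2\varepsilon)\kappa^{1/p}\|g\|_p,\qquad\|Z\|_\infty\le2(1+\varepsilon)\kappa^{1/p}\nu.$$
This proves $C_p\le4\kappa^{1/p}$. $\square$

## 5. Sharpness

Write $s_i(A)$ for the $i$-th singular value of a finite-rank operator $A$.

**Lemma 3.** Let $\sigma_1\ge\dots\ge\sigma_n>0$ have geometric mean $\lambda$. Let $0<\rho<\lambda$ and $0<\varepsilon<1$. There are a finite probability space $\Omega$, a filtration of some $L_\infty(\Omega;M_N)$ with trace $\mathbb E\otimes\mathrm{Tr}$, and a martingale $X$ with the following properties.

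* For every $\omega$, the nonzero singular values of $X(\omega)$ are $\sigma_1,\dots,\sigma_n$.
* If $Z\in\mathsf h_\infty$ and $\|Z\|_\infty\le\rho$, then with probability at least $1-\varepsilon$,
$$\prod_{i\le n}s_i\big(X(\omega)-Z(\omega)\big)\ge(1-\varepsilon)(\lambda-\rho)^n.$$

*Proof.* We have $\lambda^k\le\sigma_1\cdots\sigma_k$ for all $k\le n$, with equality for $k=n$. By Horn's converse to Weyl's inequalities [Ho], some $n\times n$ matrix $L$ has singular values $\sigma_i$ and all eigenvalues equal to $\lambda$. After a unitary conjugation, $L$ is lower triangular.

Write $\mathbb C^N$ as a direct sum of $n$ copies of $\mathbb C^d$. Let $\xi_j$ be a uniformly random standard basis vector of the $j$-th copy. Let $\epsilon_1,\dots,\epsilon_n$ be symmetric random signs, and take all these variables independent. Define
$$\mathcal F_k=\sigma(\xi_j,\ j\le k;\ \epsilon_j,\ j<k),\qquad\mathcal M_k=L_\infty(\mathcal F_k;M_N).$$
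Fix a unit vector $\eta$, and put
$$a_k=\sum_{j\le k}L_{kj}\xi_j^*,\qquad dx_1=0,\qquad dx_{k+1}=\epsilon_k\,\eta\,a_k\quad(1\le k\le n).$$

The block $X_{k+1}$ is $\mathcal F_k$-measurable, and $|X_{k+1}|^2=a_k^*a_k$. Hence $X_{k+1}=\zeta_ka_k$ for an $\mathcal F_k$-measurable unit vector $\zeta_k$ in that block. So $X=\sum L_{kj}\zeta_k\xi_j^*$, where $(\zeta_k)$ and $(\xi_j)$ are orthonormal. This gives the first property.

Put $z_{kj}=\zeta_k^*Z\xi_j$. The row $\zeta_k^*Z=\zeta_k^*Z_{k+1}$ is $\mathcal F_k$-measurable and has norm at most $\rho$. Thus $|z_{kj}|\le\rho$ always, and $\mathbb E|z_{kj}|^2\le\rho^2/d$ for $j>k$. Expanding the determinant gives
$$\prod_{i\le n}s_i(X-Z)\ge\big|\det(L_{kj}-z_{kj})\big|\ge(\lambda-\rho)^n-c\max_{j>k}|z_{kj}|,$$
where $c$ depends only on $L$ and $\rho$. For large $d$, Chebyshev's inequality gives the second property, uniformly in $Z$. $\square$

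**Proof of Theorem A(2).** The inequality $\le$ follows from part 1. Let $0<\rho<G_t(f)$, and choose $t'>t$ with $G_{t'}(f)>\rho$. By Fatou's lemma, for large $n$ the numbers $\sigma_i=f(it'/n)$, $1\le i\le n$, have geometric mean greater than $\rho$.

Apply Lemma 3 with $(1-\varepsilon)t'>t$, and multiply the trace by $t'/n$. Then $\mu(X)\le f$. Every $Z\in\mathsf h_\infty$ of norm at most $\rho$ satisfies $\operatorname{rk}(X-Z)\ge(1-\varepsilon)t'>t$. Hence $\alpha_t(X)\ge\rho$. $\square$

**The lower bound in Theorem B(2).** Let $\lambda=(3/2)^{1/p}$. Apply Lemma 3 with singular values $(\lambda^3,1,1)$, with $\rho=\lambda/2$ and $\varepsilon=1/8$. Put $t=\lambda^3$. Splitting off the top singular value gives
$$K(X,t;L_p(\mathcal N),\mathcal N)\le2\lambda^3.$$

Now let $X=Y+Z$ in $\mathsf h_p+\mathsf h_\infty$. If $\|Z\|_\infty>\lambda/2$, then $t\|Z\|_\infty>\lambda^4/2$.

Otherwise $\lambda^3/2\le s_1(Y)\le3\lambda^3/2$ everywhere. With probability at least $7/8$, we then have $s_2(Y)s_3(Y)\ge7/96>1/16$, and so $s_2(Y)^p+s_3(Y)^p\ge2\cdot4^{-p}$. Therefore
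$$\|Y\|_p^p\ge4^{-p}\Big(\frac{27}8+\frac74\Big)\ge4^{-p}\Big(\frac32\Big)^4.$$

In both cases $\|Y\|_p+t\|Z\|_\infty\ge\lambda^4/4$. Hence $C_p\ge\lambda/8$. $\square$

## 6. Atoms and symmetric spaces

Let $X\in\mathsf h_0$, with $\log_+\mu(X)$ integrable near $0$. For $j\in\mathbb Z$, let $X=Y^j+Z^j$ be the decomposition of Theorem A(1) with $\lambda=2^{j-1}$ and $\lambda'=2^j$. Then
$$\operatorname{rk}Y^j\le\int_0^\infty\log_2^+\big(\mu(X)/2^{j-2}\big)\le\sum_{i\ge j-2}d_X(2^i).$$
Put $X^j=Z^{j-1}-Z^{j-2}=Y^{j-2}-Y^{j-1}$. We obtain
$$X=\sum_{j\in\mathbb Z}X^j,\qquad\|X^j\|_\infty\le2^j,\qquad\operatorname{rk}X^j\le t_j:=2\sum_{i\ge j-4}d_X(2^i).\tag{5}$$
The series converges in measure, because $\|Z^j\|_\infty\to0$ as $j\to-\infty$ and $\operatorname{rk}Y^j\to0$ as $j\to+\infty$.

**Proof of Theorem C.** After removing the first term, we may assume $X_1=0$. Then $X^j_1=0$ for all $j$. The projections $e^j_k=\operatorname{supp}(P_kX^j)\in\mathcal M_{k-1}$ increase with $k$. For $k\ge2$ put $\pi_k^j=e_k^j-e_{k-1}^j$. Then
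$$X^j=\sum_kX^j\pi_k^j,\qquad\sum_k\tau(\pi^j_k)\le t_j.$$

The $i$-th block of $X^j\pi_k^j$ vanishes for $i<k$ and lies in $V_i$ for $i\ge k$. So $X^j\pi_k^j$ is a martingale with vanishing $(k-1)$-th term. Its right support is at most $\pi_k^j\in\mathcal M_{k-1}$, and its conditioned square function is at most $2^j$. It is therefore $2^j\tau(\pi^j_k)^{1/p}$ times a $(p,\infty)_c$-atom. Finally,
$$\sum_{j,k}2^{jp}\tau(\pi_k^j)\le\sum_j2^{jp}t_j\lesssim_p\sum_i2^{ip}d_X(2^i)\lesssim_p\|X\|_p^p.$$
The double series thus converges in $\mathsf h_p$, and its sum is $X$ by (5). $\square$

**Proof of Theorem B(3).** Let $X\in\mathsf h_0$, and write $X=X'+X''$ with $g=\mu(X')\in E$ and $h=\mu(X'')\in F$.

Dilation by $2$ on $E$ has norm at most twice the quasi-triangle constant. Hence $\|g(\cdot/a)\|_E\le ca^\beta\|g\|_E$ for $a\ge1$, where $c,\beta$ depend only on that constant. In particular $g(u)=O(u^{-\beta})$ near $0$, and similarly for $h$. So (5) applies, and $\sum_{j\ge j_0}t_j<\infty$ for large $j_0$. Thus every subseries of (5) converges in measure.

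We have $t_j\le R_j(g)+R_j(h)$, where $R_j(g)=2\sum_{i\ge j-5}d_g(2^i)$. Let $Y$ be the sum of those $X^j$ for which $R_j(g)\ge R_j(h)$. The terms with $j<l$ have total norm at most $2^l$, so
$$d_Y(2^l)\le2\sum_{j\ge l}R_j(g)=4\sum_{m\ge0}(m+1)\,d_g(2^{l+m-5}).$$

Put $g_m(u)=2^{6-m}g\big(u/(8(m+1)^3)\big)$ and $\tilde g=\sum_mg_m$. The last expression equals
$$\sum_{m\ge0}\frac{d_{g_m}(2^{l+1})}{2(m+1)^2}\le d_{\tilde g}(2^{l+1}).$$
Hence $\mu(Y)\le\tilde g$. The dilation bound and the Aoki–Rolewicz theorem give $\|\tilde g\|_E\lesssim\|g\|_E$. The same argument, applied to the remaining indices, gives $\|X-Y\|_F\lesssim\|h\|_F$. $\square$

## 7. The complex method

Call $F$ *admissible* if $F(z)=\sum_if_i(z)W^i$ is a finite sum, where $W^i\in\mathsf h_p\cap\mathsf h_\infty$ and the scalar functions $f_i$ are bounded and continuous on the strip $0\le\operatorname{Re}z\le1$ and analytic inside it. For $X\in\mathsf h_p\cap\mathsf h_\infty$ put
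$$\|X\|_{[\theta]}=\inf_{F(\theta)=X}\max\Big\{\sup_{\operatorname{Re}z=0}\|F(z)\|_p,\ \sup_{\operatorname{Re}z=1}\|F(z)\|_\infty\Big\}.$$
As usual, $[\mathsf h_p,\mathsf h_\infty]_\theta$ is the completion for this quasi-norm. For $p\ge1$ it is Calderón's space. The inclusions in Theorem D mean the corresponding norm inequalities on $\mathsf h_p\cap\mathsf h_\infty$. The inequality $\|X\|_q\lesssim\|X\|_{[\theta]}$ is known from the interpolation of noncommutative $L_p$-spaces [PX].

The pieces in (5) are bounded separately, which gives an $\ell_1$-estimate for their linear combinations in $\mathsf h_\infty$. To reach the index $r$ we need an $\ell_2$-estimate. We obtain it by orthogonalizing the pieces predictably.

### 7.1 Orthogonalization

**Lemma 4.** Let $U,V\in\mathsf h_\infty$ be contractions with $\operatorname{rk}U\le t<\infty$, and let $\delta>0$. There are increasing projections $g_k\in\mathcal M_{k-1}$ with
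$$\|U^*P_kV(1-g_k)\|_\infty\le\delta,\qquad\tau(g_k)\le2\delta^{-4}t.$$

*Proof.* Form Cuculescu's projections for $A_k=|U^*P_kV|^2$ and $\lambda=\delta$, and put $g_k=1-q_k$. By (2), the norm estimate holds and
$$\delta^2\tau(\pi_k)\le\|U^*P_kV\pi_k\|_2^2\le t.$$

Fix $n$, and put $R=\tau(g_n)<\infty$, $b_k=V\pi_kV^*$ and $B=\sum_{k\le n}P_kb_kP_k$. Since $\sum_lb_l\le1$, the usual expansion for triangular truncation in $L_4$ gives
$$\|B\|_2^2\le2\sum_{k\le l\le n}\tau(P_kb_kP_k\,b_l)\le2\sum_{k\le n}\tau(b_k)\le2R.$$
Hence
$$\delta^2R\le\sum_{k\le n}\|U^*P_kV\pi_k\|_2^2=\tau(UU^*B)\le t^{1/2}(2R)^{1/2}.\qquad\square$$

**Proposition 5.** Let $I$ be a finite interval of integers. Let $W=\sum_{j\in I}X^j$, where $X^j\in\mathsf h_\infty$, $\|X^j\|_\infty\le2^j$ and $\operatorname{rk}X^j\le t_j<\infty$. Then there are a decomposition $W=\sum_{l\in I}W^l$ in $\mathsf h_\infty$ and projections $f^l\in\mathcal M$, decreasing in $l$, such that
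$$\tau(f^l)\lesssim\sum_{i\in I,\ i\ge l}(1+i-l)^9\,t_i\tag{6}$$
with an absolute constant, and, for all scalars $c_l$,
$$\Big|\sum_lc_lW^l\Big|^2\le12\sum_l|c_l|^24^lf^l.\tag{7}$$

*Proof. Step 1: a predictable majorant.* For $i>j$ in $I$, let $g_k^{ij}$ be given by Lemma 4 with $U=2^{-i}X^i$, $V=2^{-j}X^j$ and $\delta=(i-j)^{-2}$. Thus $\tau(g^{ij}_k)\le2(i-j)^8t_i$. Define
$$f_k^l=\bigvee_{i\ge l}\operatorname{supp}(P_kX^i)\ \vee\bigvee_{i>j,\ i+j\ge2l}g_k^{ij},\qquad f^l=\bigvee_kf_k^l.$$
The projections $f_k^l\in\mathcal M_{k-1}$ increase in $k$ and decrease in $l$. The condition $i+j\ge2l$ means $i-j\le2(i-l)$, so summing the traces gives (6).

Fix $k$ and a vector $\xi$, and put $a_l=2^l\|f_k^l\xi\|$. Clearly $\|P_kX^i\xi\|\le a_i$.

For $i>j$ put $m=i-j$, $h=j+\lfloor m/2\rfloor$ and $M=2^{-i-j}(X^i)^*P_kX^j$. Then $M=f_k^iMf_k^j$ is a contraction, and $g_k^{ij}\le f_k^h\le f_k^j$. Writing
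$$M\xi=M(1-g_k^{ij})f_k^j\xi+Mg_k^{ij}\xi,$$
we get $\|M\xi\|\le m^{-2}\|f_k^j\xi\|+\|f_k^h\xi\|$. Consequently
$$|\langle P_kX^j\xi,P_kX^i\xi\rangle|\le a_i\big(m^{-2}a_j+2^{-\lfloor m/2\rfloor}a_h\big).$$

For fixed $m$, both $j$ and $h$ are translates of $i$. Sum over $i$ by Cauchy–Schwarz, and then use $\sum_{m\ge1}(m^{-2}+2^{-\lfloor m/2\rfloor})<5$. This gives
$$|P_kW|^2\le11\sum_l4^lf_k^l.\tag{8}$$

*Step 2: splitting along the majorant.* Let $w$ be the column of $1$'s indexed by $I$, and let
$$B_k=12\operatorname{diag}(4^lf_k^l)_{l\in I}.$$
These matrices increase with $k$. We construct rows $\Phi_k=(\phi_k^l)_{l\in I}$ over $\mathcal M_{k-1}$ such that $R_k=W_k\Phi_k$ satisfies
$$R_kw=W_k,\qquad\sum_{i\le k}R_i^*R_i\le B_k.\tag{9}$$

Suppose this has been done before time $k$. Then $D=B_k-\sum_{i<k}R_i^*R_i$ is a positive matrix over $\mathcal M_{k-1}$. By (8),
$$w^*Dw=12\sum_l4^lf_k^l-|P_{k-1}W|^2\ge\sum_l4^lf_k^l+|W_k|^2.$$
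Let $e=f_k^{\min I}$. The display shows that $w^*Dw$ is an invertible element of $e\mathcal M_{k-1}e$, and that $W_ke=W_k$. Lemma 2 gives $\Phi_k$ with $\Phi_kw=e$ and $\Phi_k^*|W_k|^2\Phi_k\le D$. This proves (9).

Put $W^l=(W_k\phi_k^l)_k$. The identity in (9) gives $\sum_lW^l=W$. Compressing the inequality in (9) by the scalar column $(c_l)$ and letting $k\to\infty$ gives (7). $\square$

### 7.2 Proof of Theorem D(1)

Constants here depend only on $p$ and $\theta$. Let $X\in\mathsf h_p\cap\mathsf h_\infty$ with $\|X\|_{q,r}=1$, and use the notation of §6.

We have $Y^j=0$ once $2^{j-1}>\|X\|_\infty$. Hence $X-Z^j$ is always a finite sum of consecutive pieces from (5). By (1), $\operatorname{rk}Y^j\le2^{-(j-1)p}\|X\|_p^p$. Together with (4), this shows that $\|Y^j\|_p$, and hence $\|Z^j\|_p$, is bounded in $j$. The admissible functions $a^{z-\theta}Z^j$, with $a>0$, give
$$\|Z^j\|_{[\theta]}\le\|Z^j\|_p^{1-\theta}\|Z^j\|_\infty^\theta\longrightarrow0\qquad(j\to-\infty).$$
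It therefore suffices to bound $\|W\|_{[\theta]}$ for $W=\sum_{j\in I}X^j$, uniformly over finite intervals $I$.

Apply Proposition 5, and put $v_l=\tau(f^l)$ and $\gamma_l=2^lv_l^{1/q}$. By (7), each $W^l$ is bounded and has rank at most $v_l$. Discard the indices with $v_l=0$.

By (5) and (6), the sequence $(\gamma_l^q)$ is dominated by the convolution of $(2^{iq}d_X(2^i))_i$ with a geometrically decaying sequence. Such a convolution is bounded on $\ell_{r/q}$, so
$$\sum_l\gamma_l^r\lesssim\sum_i2^{ir}d_X(2^i)^{r/q}\lesssim\|X\|_{q,r}^r=1.\tag{10}$$

Define
$$F(z)=\sum_lc_l(z)W^l,\qquad c_l(z)=2^{-l}\,v_l^{-(1-z)/p}\,\gamma_l^{\,r\left(\frac{1-z}p+\frac z2\right)}.$$
This function is admissible. Since $c_l(\theta)=1$, we have $F(\theta)=W$.

On $\operatorname{Re}z=1$ we have $4^l|c_l(z)|^2=\gamma_l^r$. So (7) and (10) give $\|F(z)\|_\infty\lesssim1$.

On $\operatorname{Re}z=0$, (7) gives $|F(z)|^2\le12\sum_l\beta_l^2f^l$, where
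$$\beta_l^p=\gamma_l^r/v_l=2^{lr}v_l^{\,r/q-1}.$$
Since $v_l$ is nonincreasing and $r<q$, we have $\beta_{l+1}\ge2^{r/p}\beta_l$. The projections $f^l$ are nested, so $\big(\sum_l\beta_l^2f^l\big)^{p/2}\lesssim\sum_l\beta_l^pf^l$. Therefore
$$\|F(z)\|_p^p\lesssim\sum_l\beta_l^pv_l=\sum_l\gamma_l^r\lesssim1.$$
Hence $\|W\|_{[\theta]}\lesssim1$. $\square$

### 7.3 Proof of Theorem D(2)

Use the dyadic filtration of $[0,1)$. For $k\ge0$, let $I_k=[0,2^{-k})$, and let $h_k$ be the Haar function with $|h_k|=1_{I_k}$. Let $c_k(x)$ be the coefficient of $h_k$ in a martingale $x$. Then $s_c(x)^2\ge\sum_k|c_k(x)|^21_{I_k}$. Evaluating near $0$, and integrating over the sets $I_k\setminus I_{k+1}$, gives respectively
$$\sum_k|c_k(x)|^2\le\|x\|_{\mathsf h_\infty}^2,\qquad\sum_k2^{-k}|c_k(x)|^p\le2\|x\|_{\mathsf h_p}^p.\tag{11}$$

Let $F$ be admissible, with $F(\theta)=x$ and both boundary norms at most $1$. Write the harmonic measure of the strip at $\theta$ as $(1-\theta)\omega_0+\theta\omega_1$, where $\omega_j$ is a probability measure on $\operatorname{Re}z=j$. Put
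$$a_k=2^{-k}\int|c_k(F)|^p\,d\omega_0,\qquad b_k=\int|c_k(F)|^2\,d\omega_1.$$
By (11), $\sum a_k\le2$ and $\sum b_k\le1$. Subharmonicity of $\log|c_k(F)|$ and Jensen's inequality give
$$2^{-k/q}|c_k(x)|\le a_k^{1/q}b_k^{\theta/2}.$$
Since $1/r=1/q+\theta/2$, Hölder's inequality and homogeneity yield
$$\Big(\sum_k\big(2^{-k/q}|c_k(x)|\big)^r\Big)^{1/r}\le2^{1/q}\|x\|_{[\theta]}.$$

Now take $x=\sum_{k<n}2^{k/q}h_k$. Then $\|x\|_{[\theta]}\ge2^{-1/q}n^{1/r}$. On the other hand, $s_c(x)(u)\lesssim\max(u,2^{-n})^{-1/q}$, so $\|x\|_{\mathsf h_{q,\gamma}}\lesssim n^{1/\gamma}$. An inequality $\|x\|_{[\theta]}\lesssim\|x\|_{\mathsf h_{q,\gamma}}$ therefore forces $\gamma\le r$. $\square$

**Remark.** Both second indices in the chain
$$\mathsf h_{q,r}\subset[\mathsf h_p,\mathsf h_\infty]_\theta\subset\mathsf h_{q,q}$$
are optimal. For the right-hand one, let $x$ be a dyadic martingale with a single nonzero difference and $\|x\|_q=1$. Then $|x|$ is predictable, and $F(z)=x|x|^{q(1-z)/p-1}$ shows that $\|x\|_{[\theta]}\le1$. Such $x$ are unbounded in $L_{q,\gamma}$ for every $\gamma<q$.
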